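\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{deftn}[theo]{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}

\title{Coherent continuation, Pfaffians and non-empty Arthur packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An Arthur packet of a real group that is not quasi-split can be empty, and Langlands' notion of relevance does not decide when this happens. We settle the question for all real unitary groups and all Arthur parameters. To a parameter $\psi$ we attach an explicit alternating form with indeterminate coefficients. We prove that the packet of $\psi$ on $U(p,q)$ is non-empty if and only if $\min(p,q)\geq d+\kappa$, where $2d$ is the dimension of the part of $\psi$ of bad parity and $\kappa$ is the largest dimension of an isotropic subspace for the form. The proof rests on a Pfaffian formula for the stable virtual character of the packet. When no coordinate of the infinitesimal character occurs three times, $\kappa$ is given by the matching number of a graph.
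\end{abstract}
\tableofcontents

\section{Introduction}

Arthur's conjectures \cite{Arthur} describe the discrete automorphic spectrum of a reductive group by parameters that are common to all its inner forms. Each parameter $\psi$ gives, at each place and on each inner form, a finite packet of representations. The parameter can contribute to the spectrum of an inner form only if none of these packets is empty. One is thus led to the following local problem: \emph{on which real forms is the packet of a given Arthur parameter non-empty?}

For real groups the packets were defined by Adams, Barbasch and Vogan in \cite{ABV}, and they consist of unitary representations by \cite{AIMV}. The answer to the problem is known in the following cases, among others.
\begin{itemize}
\item On the quasi-split form the packet is non-empty, since it contains the $L$-packet of the associated Langlands parameter $\varphi_\psi$.
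\item If $\psi$ is tempered, the packet is non-empty exactly when $\varphi_\psi$ is relevant.
\item The packets of Adams and Johnson \cite{AJ}, whose infinitesimal character is regular, are never empty.
\item For $GL(n,\mathbb{H})$ the answer is contained in the work of Badulescu and Renard on the Jacquet--Langlands correspondence \cite{BR}.
\end{itemize}

The other classical real forms of type $A$ that are not quasi-split are unitary groups. M\oe glin and Renard proved in \cite{MR} that the packets of $U(p,q)$ are built from modules $A_{\mathfrak q}(\lambda)$ in the weakly fair range. These packets agree with those of \cite{ABV} by \cite{AM}. Many of the modules are zero. Trapa's algorithm \cite{Trapa} decides whether a \emph{given} module vanishes, and Huang \cite{Huang} and Du \cite{Du} have turned it into systems of inequalities (see also \cite{DHXZ} for a comparison with $p$-adic packets). These results leave one with a search through a list of modules whose length can be exponential in $p+q$. To our knowledge, no criterion in terms of the parameter alone was available.

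In this article we give such a criterion, for every Arthur parameter of every real unitary group (see Theorem \ref{theo:main} below). Let us describe it. The part of good parity of $\psi$ amounts to a list of segments $I_1,\ldots,I_\ell$ of integers or of half-integers, ordered by decreasing midpoint. The rest of $\psi$ has even dimension $2d$. Take indeterminates $E_{xy}=E_{yx}$, and consider the vector space with basis $\{e_{s,x}:x\in I_s\}$ and alternating form
$$\Omega(e_{s,x},e_{t,y})=\sgn(t-s)\,E_{xy}.$$
Let $N$ be the span of the differences $e_{s,x}-e_{t,x}$. We prove that
\begin{align}\label{eq:intro}
\Pi_\psi(U(p,q))\neq\emptyset\quad\Longleftrightarrow\quad \min(p,q)\ \geq\ d+\dim N-\tfrac12\rank(\Omega|_N).
\end{align}
The right-hand side involves the rank of a single matrix of size at most $p+q$. Substituting random integers for the $E_{xy}$ computes it in randomized polynomial time.

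The threshold in (\ref{eq:intro}) is not a function of the infinitesimal character. In dimension six, the two lists
$$\{\tfrac32,\tfrac12\},\ \{\tfrac12,-\tfrac12\},\ \{-\tfrac12,-\tfrac32\}\qquad\text{and}\qquad\{\tfrac32,\tfrac12,-\tfrac12,-\tfrac32\},\ \{\tfrac12,-\tfrac12\}$$
have the same infinitesimal character. The first packet is non-empty on $U(5,1)$, and the second only from $U(4,2)$ on. In both cases $\varphi_\psi$ is relevant only for $U(3,3)$. More generally, if no number lies in three segments, the threshold is computed by a maximum matching in a graph (Proposition \ref{prop:matching}). As an application we list all the parameters that occur on $U(n-1,1)$, the group attached to ball quotients (Corollary \ref{cor:rankone}).

Here is an overview of the proof. The members of the packet are the values, at a singular and in general non-dominant weight $\lambda$, of certain coherent families. Coherent families can be regarded as constructible functions on the flag variety. A signed sum of ours is the indicator function $\eta$ of the flags whose steps of prescribed dimensions are stable under the Cartan involution. The packet is empty exactly when $\eta$ is killed by averaging over the stabilizer of $\lambda$. By inclusion and exclusion we expand $\eta$ in functions that the Weyl group permutes up to sign. The average then becomes the collection of exterior products
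$$\Omega^r\wedge\alpha,\qquad r\leq\min(p,q),$$
where $\alpha$ is a form of complementary degree that vanishes along $N$. The least $r$ for which one of them is non-zero is found by linear algebra.

Section 2 treats coherent continuation and introduces the functions just mentioned. Section 3 reviews the packets of \cite{MR} and expresses their non-emptiness in terms of $\eta$. In Section 4 we define the form $\Omega$, compute the threshold for two families of parameters (Sections 4.1 and 4.2), and prove the criterion (Section 4.3). We treat unitary groups only. We do not solve the problem for $SO(p,q)$, $Sp(p,q)$, $SO^*(2n)$ or the exceptional groups, whose unipotent packets are not all obtained by cohomological induction from characters.

We close with the origin of some of the ideas. The use of the coherent continuation representation of $U(p,q)$ to study cohomologically induced modules goes back to Barbasch and Vogan \cite{BV}. The Weyl group module of Section 2 is a quotient of the module on involutions of Kottwitz \cite{Kottwitz} and Lusztig--Vogan \cite{LV12}, whose decomposition into induced modules is known. Signed sums over matchings also appear in Herb's formula for stable discrete series constants \cite{Herb}. What is new here is the Pfaffian formula at singular infinitesimal character, and the criterion drawn from it.

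\section{Coherent continuation}

This section recalls how coherent families of $U(p,q)$ are described by functions on the flag variety. We then construct a family of such functions on which the Weyl group acts by signed permutations.\\

Let $G=U(p,q)$ and $n=p+q$. Let $\theta$ be the diagonal matrix with $p$ entries $1$ and $q$ entries $-1$, and let $K=GL(p,\mathbb C)\times GL(q,\mathbb C)$ be its centralizer. We write $W=S_n$, $s_i=(i,i+1)$, and
$$\rho=\left(\tfrac{n-1}2,\tfrac{n-3}2,\ldots,\tfrac{1-n}2\right),\qquad \Lambda=\rho+\mathbb Z^n.$$
The stabilizer of $\lambda\in\Lambda$ in $W$ is denoted $W_\lambda$. Virtual representations are taken with rational coefficients.

A \textbf{coherent family} is a map $\Theta$ from $\Lambda$ to the virtual $(\mathfrak g,K)$-modules such that $\Theta(\lambda)$ has infinitesimal character $\lambda$, and
$$\Theta(\lambda)\otimes F=\sum_{\nu}\Theta(\lambda+\nu)$$
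for every finite-dimensional algebraic representation $F$, the sum running over the weights of $F$ with multiplicity. The coherent families form a vector space $\mathcal C$, on which $W$ acts by $(w\Theta)(\lambda)=\Theta(w^{-1}\lambda)$.

\begin{theo}[Translation principle, see Sections 7.2 and 7.3 \cite{Vogan81}]\label{theo:translation}
\leavevmode
\begin{enumerate}[i.]
\item Each irreducible module $\pi$ of infinitesimal character $\rho$ is the value at $\rho$ of a unique coherent family $\Theta_\pi$. These families form a basis of $\mathcal C$.
\item Let $\lambda\in\Lambda$ be dominant. Then $\Theta_\pi(\lambda)=0$ if and only if $s_i\Theta_\pi=-\Theta_\pi$ for some $s_i\in W_\lambda$. The non-zero $\Theta_\pi(\lambda)$ are irreducible and pairwise inequivalent.
\end{enumerate}
\end{theo}

\begin{lem}\label{lem:average}
Let $\Theta\in\mathcal C$ and $\lambda\in\Lambda$. Then $\Theta(\lambda)=0$ if and only if $\sum_{u\in W_\lambda}u\Theta=0$.
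\end{lem}
\begin{proof}
The value of the sum at $\lambda$ is $|W_\lambda|\,\Theta(\lambda)$, which gives one implication. For the other we may replace $(\Theta,\lambda)$ by $(w\Theta,w\lambda)$, and so assume that $\lambda$ is dominant. By Theorem \ref{theo:translation}, the kernel of evaluation at $\lambda$ is spanned by families on which some $s_i\in W_\lambda$ acts by $-1$. The sum over $W_\lambda$ kills each of these.
\end{proof}

Let $X$ be the variety of complete flags $F_1\subset\cdots\subset F_n=\mathbb C^n$, and let $\pi_i$ be the $\mathbb P^1$-fibration of $X$ that forgets $F_i$. For a constructible function $f$, the direct image $\pi_{i*}f$ is the integral of $f$ along the fibres with respect to the Euler characteristic.

The group $K$ has finitely many orbits on $X$, with connected stabilizers. The standard modules and the irreducible modules of infinitesimal character $\rho$ are therefore both indexed by the orbits. We identify $\mathcal C$ with the space of $K$-invariant functions $X\to\mathbb Q$, by sending the family through the standard module of an orbit $S$ to $(-1)^{\dim S}\mathbf 1_S$. The simple roots are labelled so that $s_i$ corresponds to $\pi_i$.

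\begin{theo}[See Chapter 8 \cite{Vogan81}, \cite{Vogan83} and \cite{LV83}]\label{theo:functions}
Under this identification:
\begin{enumerate}[i.]
\item The reflection $s_i$ acts by $1-\pi_i^*\pi_{i*}$.
\item If $\overline S$ is smooth, the family through the irreducible module attached to $S$ is $(-1)^{\dim S}\mathbf 1_{\overline S}$.
\end{enumerate}
\end{theo}

Part (i) restates the Hecht--Schmid identities and the cross action formulas. Part (ii) is the Kazhdan--Lusztig--Vogan character formula for a smooth orbit closure. It will be convenient to twist the action of $W$ by the sign character. We set
$$T_w=\sgn(w)\,w,\qquad\text{so that}\qquad T_{s_i}=\pi_i^*\pi_{i*}-1 .$$

For $F\in X$, let $w(F)\in W$ be the relative position of $F$ and $\theta F$. It is the involution defined by
\begin{align}\label{eq:position}
\dim(F_i\cap\theta F_j)=\#\{k\leq i: w(F)(k)\leq j\}.
\end{align}
Write $|w|$ for the number of two-cycles of an involution $w$. The classification of the $K$-orbits by clans (see \cite{Yamamoto}) shows that $w$ occurs as some $w(F)$ exactly when $|w|\leq\min(p,q)$. It also shows that each fibre of $\pi_i$ is of one of three kinds.
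\begin{itemize}
\item $w(F)$ equals $w$ at one point and $s_iws_i$ on the complementary affine line, where $w$ does not commute with $s_i$.
\item $w(F)$ is constant, equal to an involution that fixes $i$ and $i+1$.
\item $w(F)$ equals $w$ at two points and $s_iw$ on the complementary $\mathbb C^\times$, where $w$ fixes $i$ and $i+1$.
\end{itemize}
Let $a_w$ be the indicator function of $\{F:w(F)=w\}$. Integrating over the three kinds of fibre gives
\begin{align}\label{eq:actiona}
T_{s_i}a_w=\begin{cases}
a_{s_iws_i}&\text{if } s_iw\neq ws_i,\\
a_w+2a_{s_iw}&\text{if $w$ fixes $i$ and $i+1$},\\
-a_w&\text{if } w(i)=i+1.
\end{cases}
\end{align}

\begin{deftn}
For involutions $w$ and $w'$, write $w\subset w'$ if every two-cycle of $w$ is a two-cycle of $w'$. We define
$$b_w=\sum_{w'\supset w}a_{w'},$$
and we let $\mathcal B_r$ be the span of the $b_w$ with $|w|=r$.
\end{deftn}

Clearly $b_w=0$ if $|w|>\min(p,q)$. The other $b_w$ are linearly independent, because they are unitriangular combinations of the non-zero $a_w$.

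\begin{prop}\label{prop:permutation}
Let $w$ be an involution and $g\in W$. Then
$$T_gb_w=(-1)^{\iota}\,b_{gwg^{-1}},$$
where $\iota$ is the number of two-cycles $(i,j)$ of $w$ with $i<j$ and $g(i)>g(j)$. In particular each $\mathcal B_r$ is stable under $W$.
\end{prop}
\begin{proof}
The sign is multiplicative under composition, so it suffices to treat $g=s_i$. We apply (\ref{eq:actiona}).

If $w(i)=i+1$, then $T_{s_i}a_{w'}=-a_{w'}$ for every $w'\supset w$. Hence $T_{s_i}b_w=-b_w$.

If $w$ does not commute with $s_i$, then no $w'\supset w$ commutes with $s_i$. Hence $T_{s_i}b_w=b_{s_iws_i}$.

Suppose finally that $w$ fixes $i$ and $i+1$. The terms $a_{w'}$ of $b_w$ for which $w'$ does not commute with $s_i$ are permuted by $T_{s_i}$. The remaining terms come in pairs $a_{w'}+a_{s_iw'}$, with $w'$ fixing $i$ and $i+1$. The image of such a pair is $a_{w'}+2a_{s_iw'}-a_{s_iw'}$, which is the pair itself. Hence $T_{s_i}b_w=b_w$.
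\end{proof}

\section{Arthur packets of unitary groups}

In this section we review the description of the packets given in \cite{MR}. We then translate their non-emptiness into a statement about one explicit function on $X$.\\

An Arthur parameter $\psi$ for the unitary groups in $n$ variables is determined by its restriction to $\mathbb C^\times\times SL(2,\mathbb C)$, which is a representation of dimension $n$. Write $R_a$ for the irreducible representation of $SL(2,\mathbb C)$ of dimension $a$. For $t\in\mathbb Z$, write $\chi_t(z)=(z/|z|)^t$. An irreducible summand of the restriction has \textbf{good parity} if it is of the form $\chi_t\boxtimes R_a$ with $t+a\equiv n \pmod 2$. The other summands come in conjugate dual pairs, so the restriction decomposes as
\begin{align}\label{eq:decomposition}
\psi_0\oplus\sigma\oplus\sigma^*,\qquad \psi_0=\bigoplus_{s=1}^{\ell}\chi_{t_s}\boxtimes R_{a_s}.
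\end{align}
Here $\psi_0$ is the sum of the summands of good parity. We set $d(\psi)=\dim\sigma$. We order the summands of $\psi_0$ so that $t_1\geq\cdots\geq t_\ell$, with $a_s\geq a_{s+1}$ when $t_s=t_{s+1}$. The \textbf{segments} of $\psi$ are the sets
$$I_s=\left\{\tfrac{t_s+a_s-1}2,\ \tfrac{t_s+a_s-3}2,\ \ldots,\ \tfrac{t_s-a_s+1}2\right\}.$$

Suppose for the moment that $\psi=\psi_0$. Listing $I_1,\ldots,I_\ell$ one after another, each in decreasing order, gives a weight $\lambda=\lambda_\psi\in\Lambda$. It need be neither regular nor dominant. For $1\leq i\leq n$, let $s(i)$ be the index of the segment that supplies the coordinate $\lambda_i$.

Let $\mathcal D$ be the set of tuples $\underline p=(p_1,\ldots,p_\ell)$ with $0\leq p_s\leq a_s$ and $\sum p_s=p$. These tuples index the $K$-orbits of $\theta$-stable partial flags with successive quotients of dimensions $a_1,\ldots,a_\ell$. Such a flag defines a $\theta$-stable parabolic subalgebra $\mathfrak q$, with Levi subgroup $\prod_sU(p_s,a_s-p_s)$. The weight $\lambda-\rho$ defines a character of this Levi subgroup, and we set
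$$A_{\underline p}(\psi)=A_{\mathfrak q}(\lambda-\rho).$$
This is a cohomologically induced module of infinitesimal character $\lambda$. It is in the weakly fair range because $t_1\geq\cdots\geq t_\ell$.

\begin{theo}[M\oe glin--Renard, Sections 4 and 5 \cite{MR}]\label{theo:MR}
Let $\psi$ be as in (\ref{eq:decomposition}), and put $d=d(\psi)$.
\begin{enumerate}[i.]
\item Suppose $d=0$. The non-zero modules $A_{\underline p}(\psi)$, for $\underline p\in\mathcal D$, are irreducible and pairwise inequivalent. They are the members of $\Pi_\psi(U(p,q))$.
\item If $\min(p,q)<d$, then $\Pi_\psi(U(p,q))$ is empty. Otherwise its members are parabolically induced from the representations $\pi_\sigma\boxtimes\pi_0$ of $GL(d,\mathbb C)\times U(p-d,q-d)$. Here $\pi_\sigma$ is the representation with Arthur parameter $\sigma$, and $\pi_0$ runs over $\Pi_{\psi_0}(U(p-d,q-d))$.
\end{enumerate}
\end{theo}

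We keep the assumption $\psi=\psi_0$. Call an involution $w$ \textbf{transverse} if $s(i)\neq s(j)$ for each of its two-cycles $(i,j)$. We define
$$\eta_r=\sum_{\substack{w\text{ transverse}\\ |w|=r}}b_w\ \in\mathcal B_r,\qquad\qquad P_\lambda=\sum_{u\in W_\lambda}\sgn(u)\,T_u .$$

\begin{prop}\label{prop:reduction}
Suppose $\psi=\psi_0$. Then $\Pi_\psi(U(p,q))$ is non-empty if and only if $P_\lambda\eta_r\neq0$ for some $r\leq\min(p,q)$.
\end{prop}
\begin{proof}
Fix $\underline p\in\mathcal D$. Apply the alternating sum of the cohomological induction functors from $\mathfrak q$ to the coherent family of finite-dimensional representations of the Levi subgroup. The result is a coherent family $\Theta_{\underline p}$ of $G$ (Section 7.2 \cite{Vogan81}). In the weakly fair range, cohomological induction of a character vanishes outside the middle degree (Theorem 7.1 \cite{Vogan84}). So, with the sign suitably normalized,
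$$\Theta_{\underline p}(\rho)=A_{\mathfrak q}(0),\qquad \Theta_{\underline p}(\lambda)=A_{\underline p}(\psi).$$

Let $Y_{\underline p}\subset X$ be the preimage of the closed $K$-orbit of partial flags indexed by $\underline p$. It is smooth, closed and irreducible, and $A_{\mathfrak q}(0)$ is the irreducible module attached to its dense orbit (see Section 5 \cite{Trapa}). Theorem \ref{theo:functions}(ii) gives $\Theta_{\underline p}=\pm\mathbf 1_{Y_{\underline p}}$. Put
$$\eta=\sum_{\underline p\in\mathcal D}\mathbf 1_{Y_{\underline p}}.$$
Then $\eta(\lambda)=\sum_{\underline p}\pm A_{\underline p}(\psi)$. By Theorem \ref{theo:MR}(i) no cancellation occurs in this sum. Thus the packet is non-empty if and only if $\eta(\lambda)\neq0$. By Lemma \ref{lem:average} this is equivalent to $P_\lambda\eta\neq0$.

Now $\eta$ is the indicator function of the flags $F$ for which $F_{a_1},F_{a_1+a_2},\ldots$ are all $\theta$-stable. By (\ref{eq:position}), this happens exactly when $w(F)$ has no two-cycle $(i,j)$ with $s(i)\neq s(j)$. If $w(F)$ has $h$ such two-cycles, then $\eta_r(F)=\binom hr$. Hence
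$$\eta=\sum_{r=0}^{\min(p,q)}(-1)^r\eta_r .$$
The subspaces $\mathcal B_r$ are linearly independent and stable under $P_\lambda$, and the proposition follows.
\end{proof}

\section{Non-empty packets}

In this section we define the invariant that governs the non-emptiness of packets. We compute it for two families of parameters, and then prove the criterion.\\

Let $\psi$ be an Arthur parameter with segments $I_1,\ldots,I_\ell$, and let $D$ be their union. For $x\in D$, write $m(x)$ for the number of segments that contain $x$. Let $\mathbb F$ be the field of rational functions over $\mathbb Q$ in the indeterminates $E_{xy}=E_{yx}$, for $x,y\in D$.

Let $V$ be the $\mathbb F$-vector space with basis $\{e_{s,x}:x\in I_s\}$, and let $\overline V$ be the one with basis $\{\bar e_x:x\in D\}$. We define a linear map $\mu:V\to\overline V$ and an alternating form $\Omega$ on $V$ by
$$\mu(e_{s,x})=\bar e_x,\qquad\qquad \Omega(e_{s,x},e_{t,y})=\sgn(t-s)\,E_{xy},$$
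with $\sgn(0)=0$. The kernel $N$ of $\mu$ has dimension
$$k(\psi)=\sum_{x\in D}(m(x)-1).$$

\begin{deftn}
We define $\kappa(\psi)$ to be the largest dimension of an $\Omega$-isotropic subspace of $N$. Equivalently,
$$\kappa(\psi)=k(\psi)-\tfrac12\rank(\Omega|_N).$$
\end{deftn}

\begin{lem}\label{lem:bounds}
We have $N\cap\rad\Omega=0$, and
$$\frac{k(\psi)}2\ \leq\ \kappa(\psi)\ \leq\ \sum_{x\in D}\left\lfloor \frac{m(x)}2\right\rfloor .$$
\end{lem}
\begin{proof}
The lower bound is clear. For the other two assertions we specialize $E_{xx}$ to $1$, and $E_{xy}$ to $0$ for $x\neq y$. Specialization can only lower the rank of $\Omega|_N$ and the rank of the map $v\mapsto(\mu(v),\Omega(v,\cdot))$.

After specialization, $\Omega$ is the orthogonal sum over $x\in D$ of the forms with matrix $(\sgn(t-s))_{1\leq s,t\leq m}$, where $m=m(x)$. The subspace $N$ is the sum of the hyperplanes of vectors with coordinate sum zero. A vector $v$ is in the kernel of this matrix if and only if $v_s+v_{s+1}=0$ for all $s<m$ and $v_2+\cdots+v_m=0$. So the kernel is zero when $m$ is even. When $m$ is odd it is spanned by $(1,-1,\ldots,1)$, which is not in the hyperplane.

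It follows that $v\mapsto(\mu(v),\Omega(v,\cdot))$ is injective, that is, $N\cap\rad\Omega=0$. It also follows that the form has rank $2\lfloor(m-1)/2\rfloor$ on the hyperplane. This gives the upper bound.
\end{proof}

\subsection{Nested segments}

The upper bound of Lemma \ref{lem:bounds} is attained for tempered parameters and for unipotent parameters. Both are covered by the next result.

\begin{prop}\label{prop:nested}
Suppose that the segments of $\psi$ can be divided into chains for inclusion, in such a way that segments from different chains are disjoint. Then
$$\kappa(\psi)=\sum_{x\in D}\lfloor m(x)/2\rfloor .$$
For a single chain with lengths $a_1\geq a_2\geq\cdots$, this number is $a_2+a_4+\cdots$.
\end{prop}
\begin{proof}
The definition of $(V,\Omega,\mu)$ makes sense for any ordering of the segments. We claim that exchanging two consecutive nested segments does not change it up to isomorphism. By symmetry suppose $I_{s+1}\subset I_s$. For $x\in I_{s+1}$, replace $e_{s+1,x}$ by $f_x=2e_{s,x}-e_{s+1,x}$. Then
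$$\mu(f_x)=\bar e_x,\qquad \Omega(f_x,f_y)=0,\qquad \Omega(f_x,e_{s,y})=E_{xy},$$
and $f_x$ pairs with every $e_{t,y}$, $t\neq s,s+1$, exactly as $e_{s+1,x}$ did. This proves the claim.

Each chain occupies consecutive places in the order of Section 3. By the claim we may assume that each chain is decreasing. Pair the first segment of each chain with the second, the third with the fourth, and so on. For each pair $(I_s,I_{s+1})$, take the vectors $e_{s,x}-e_{s+1,x}$ with $x\in I_{s+1}$. They lie in $N$ and are linearly independent. They are mutually orthogonal, and there are $\sum_x\lfloor m(x)/2\rfloor$ of them. Lemma \ref{lem:bounds} gives the opposite inequality.
\end{proof}

\subsection{Infinitesimal characters of multiplicity at most two}

Suppose now that $m(x)\leq2$ for all $x$. Define a graph $\Gamma_\psi$ as follows. Its vertices are the $k(\psi)$ numbers $x$ with $m(x)=2$. Two distinct vertices are joined when exactly one segment contains both.

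\begin{prop}\label{prop:matching}
If $m(x)\leq 2$ for all $x$, then $\kappa(\psi)=k(\psi)-\nu(\Gamma_\psi)$, where $\nu(\Gamma_\psi)$ is the largest number of pairwise disjoint edges of $\Gamma_\psi$.
\end{prop}
\begin{proof}
The space $N$ has a basis of vectors $f_x=e_{s,x}-e_{t,x}$, indexed by the vertices, where $x\in I_s\cap I_t$. Let $x>y$ be vertices, with $y\in I_u\cap I_v$. Then $\Omega(f_x,f_y)=c_{xy}E_{xy}$, where
$$c_{xy}=\sgn(u-s)-\sgn(v-s)-\sgn(u-t)+\sgn(v-t).$$
If $\{s,t\}=\{u,v\}$, then $c_{xy}=0$. If the two sets have exactly one element in common, then $c_{xy}$ is odd. If they are disjoint, then $I_s$ and $I_t$ lie strictly above $y$, while $I_u$ and $I_v$ lie strictly below $x$. Both endpoints of $I_s$ and of $I_t$ then exceed the corresponding endpoints of $I_u$ and of $I_v$. So $s,t<u,v$, and $c_{xy}=0$.

The matrix of $\Omega|_N$ therefore has an independent indeterminate, up to a non-zero scalar, on each edge of $\Gamma_\psi$, and zeros elsewhere. As observed by Tutte \cite{Tutte}, distinct perfect matchings contribute distinct monomials to a principal Pfaffian of such a matrix. Its rank is thus $2\nu(\Gamma_\psi)$.
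\end{proof}

For the two parameters in the introduction, $\Gamma_\psi$ has the vertices $\pm\frac12$. They are joined for the first parameter and not for the second. So $\kappa(\psi)$ is $1$ and $2$ respectively.

\subsection{The criterion}

We now compute the elements $P_\lambda\eta_r$ of Proposition \ref{prop:reduction}. Assume $\psi=\psi_0$, and write $e_i=e_{s(i),\lambda_i}$ for $1\leq i\leq n$. Fix $r\leq\min(p,q)$.

Let $w$ be an involution with $|w|=r$. Choose $g\in W$ such that the two-cycles of $w$ are the pairs $(g(2j-1),g(2j))$ for $1\leq j\leq r$, with $g(2j-1)<g(2j)$. We set
\begin{align}\label{eq:c}
c(b_w)=\sgn(g)\prod_{j=1}^{r}E_{\lambda_{g(2j-1)}\lambda_{g(2j)}}\cdot\bar e_{\lambda_{g(2r+1)}}\wedge\cdots\wedge\bar e_{\lambda_{g(n)}}.
\end{align}
This does not depend on the choice of $g$. Indeed, permuting the pairs is an even permutation, and permuting the last $n-2r$ values changes $\sgn(g)$ and the wedge product by the same sign. We obtain a $\mathbb Q$-linear map
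$$c:\mathcal B_r\longrightarrow{\textstyle\bigwedge^{n-2r}}\,\overline V.$$

\begin{prop}\label{prop:pfaffian}
Suppose $\psi=\psi_0$ and $r\leq\min(p,q)$.
\begin{enumerate}[i.]
\item The maps $c$ and $P_\lambda$ have the same kernel on $\mathcal B_r$.
\item For every $\alpha\in\bigwedge^{n-2r}\overline V^{\,*}$ we have
$$\langle c(\eta_r),\alpha\rangle=\frac1{r!}\,(\Omega^r\wedge\mu^*\alpha)(e_1,\ldots,e_n).$$
\end{enumerate}
\end{prop}
\begin{proof}
Reversing one of the pairs in $g$ changes the sign of the right-hand side of (\ref{eq:c}), because $E_{xy}=E_{yx}$. Together with Proposition \ref{prop:permutation}, this shows that $c(T_ub)=\sgn(u)\,c(b)$ for $u\in W_\lambda$ and $b\in\mathcal B_r$. Hence $c\circ P_\lambda=|W_\lambda|\,c$, and $\ker P_\lambda\subset\ker c$.

For the converse, note that $P_\lambda T_u=\sgn(u)P_\lambda$ for $u\in W_\lambda$. So $\mathcal B_r/\ker P_\lambda$ is spanned by the $b_w$, with one $w$ chosen from each $W_\lambda$-conjugacy class of involutions with $r$ two-cycles. Suppose that $w$ has two fixed points $i\neq j$ with $\lambda_i=\lambda_j$. Then $u=(i,j)$ lies in $W_\lambda$ and $T_ub_w=b_w$, so $P_\lambda b_w=0$. We may discard these classes.

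Each remaining class is determined by two pieces of data: the multiset of unordered pairs $\{\lambda_i,\lambda_j\}$ over its two-cycles, and the set of values $\lambda_i$ at its fixed points. The map $c$ sends it, up to sign, to the non-zero monomial in the $E_{xy}$ and the $\bar e_x$ that records these data. These monomials are linearly independent over $\mathbb Q$. This proves (i).

For (ii), expand the exterior product by the shuffle formula. The right-hand side becomes
$$\sum_{|w|=r}\sgn(g)\prod_{j=1}^r\Omega(e_{g(2j-1)},e_{g(2j)})\cdot\alpha\big(\mu e_{g(2r+1)},\ldots,\mu e_{g(n)}\big),$$
with $g$ chosen for each involution $w$ as in (\ref{eq:c}). For $i<j$, the entry $\Omega(e_i,e_j)$ is $E_{\lambda_i\lambda_j}$ if $s(i)\neq s(j)$, and it is $0$ otherwise. So only the transverse $w$ contribute, and each contributes $\langle c(b_w),\alpha\rangle$.
\end{proof}

In other words, the coordinates of $c(\eta_r)$ are signed sums of principal Pfaffians of $\Omega$ of size $2r$. The last ingredient is a statement of linear algebra, which we prove at the end of the section.

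\begin{lem}\label{lem:linear}
Let $\Omega$ be an alternating form on an $n$-dimensional vector space $V$ over a field of characteristic zero. Let $N$ be a subspace with $N\cap\rad\Omega=0$, and let $\kappa$ be the largest dimension of an isotropic subspace of $N$. Then $\kappa$ is the least integer $r\geq0$ for which there is $\alpha\in\bigwedge^{n-2r}(V/N)^*$ with $\Omega^r\wedge\alpha\neq0$.
\end{lem}

\begin{theo}\label{theo:main}
Let $\psi$ be any Arthur parameter for the real unitary groups in $n$ variables, and let $p+q=n$. Then
$$\Pi_\psi(U(p,q))\neq\emptyset\qquad\text{if and only if}\qquad\min(p,q)\geq d(\psi)+\kappa(\psi).$$
\end{theo}
\begin{proof}
Parabolic induction does not send a non-zero representation to zero, and $\kappa(\psi)=\kappa(\psi_0)$. By Theorem \ref{theo:MR}(ii) we may therefore assume that $\psi=\psi_0$.

By Propositions \ref{prop:reduction} and \ref{prop:pfaffian}, the packet is non-empty if and only if there are $r\leq\min(p,q)$ and $\alpha\in\bigwedge^{n-2r}\overline V^{\,*}$ with $\Omega^r\wedge\mu^*\alpha\neq0$. The map $\mu$ identifies $\overline V$ with $V/N$, and $N\cap\rad\Omega=0$ by Lemma \ref{lem:bounds}. By Lemma \ref{lem:linear}, such $r$ and $\alpha$ exist exactly when $\kappa(\psi)\leq\min(p,q)$.
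\end{proof}

\begin{cor}\label{cor:rankone}
Let $n\geq2$. The packet $\Pi_\psi(U(n-1,1))$ is non-empty if and only if one of the following holds.
\begin{enumerate}[i.]
\item $d(\psi)\leq1$ and the segments are pairwise disjoint.
\item $d(\psi)=0$, and exactly one number lies in more than one segment, and it lies in two or three of them.
\item $d(\psi)=0$, exactly two numbers lie in more than one segment, each of them lies in two segments, and exactly one segment contains both.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{lem:bounds}, $\kappa(\psi)=0$ if and only if $k(\psi)=0$. This gives (i). It remains to find the parameters with $d(\psi)=0$ and $\kappa(\psi)=1$. The same lemma shows that they have $k(\psi)\in\{1,2\}$. If only one number is repeated, its two bounds give $\kappa(\psi)=1$, which is case (ii). If two numbers are repeated, Proposition \ref{prop:matching} gives (iii).
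\end{proof}

It remains to prove Lemma \ref{lem:linear}.

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Let $U\subset N$ be isotropic of dimension $\kappa$, and complete a basis of $U$ to a basis of $V$. Evaluate $\Omega^r\wedge\alpha$ on this basis by the shuffle formula. In a non-zero term, no basis vector of $U$ is an argument of $\alpha$, and no two of them are arguments of the same factor $\Omega$. Hence $\Omega^r\wedge\alpha\neq0$ forces $r\geq\kappa$.

Conversely, write $N=N_0\oplus N_1$, where $N_0$ is the radical of $\Omega|_N$. Then $N_1$ is non-degenerate and $\kappa=\dim N_0+\frac12\dim N_1$. We have $V=N_1\oplus N_1^\perp$ and $N_0\subset N_1^\perp$. Since $N_0\cap\rad\Omega=0$, there is a subspace $N_0'\subset N_1^\perp$ that $\Omega$ pairs perfectly with $N_0$. The subspace
$$Z=N_1\oplus N_0\oplus N_0'$$
contains $N$, is non-degenerate, and has dimension $2\kappa$. Let $\alpha$ be the pullback to $V/N$ of a volume form on $V/Z$. As $\Omega^\kappa$ restricts to a volume form on $Z$, we get $\Omega^\kappa\wedge\alpha\neq0$.
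\end{proof}

\end{document}
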